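\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-2}

\begin{document}

\title{Exact Bounds on the Efficiency at Maximum Power of Multilayer Graphene Otto Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Landau levels of chirally stacked graphene all scale with the same power of the magnetic field, which makes it a natural working medium for an Otto cycle. A continuum approximation has indicated that the endoreversible efficiency at maximum power (EMP) exceeds the Curzon-Ahlborn value for two and three layers, but not for one. We treat the discrete spectrum without approximation, for any layer number, bath temperatures and stroke durations. When the larger field is fixed, the EMP exceeds the Curzon-Ahlborn value for every layer number once the gap reaches $3k_BT_h$, and it tends to the Carnot efficiency $\eta_C$ as the gap grows. The continuum result, by contrast, never reaches $\eta_C/(2-\eta_C)$. When both fields are optimized, the Curzon-Ahlborn value is exceeded if and only if there are one or two layers. Finally, we find the sharp lower bound on this two-field EMP over all scale-invariant working mediums. It always exceeds $\eta_C/3$, and for complete thermalization it equals $\eta_C/(1+2\sqrt{T_l/T_h})$.
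\end{abstract}

\maketitle

\section{Introduction}

A central aim of quantum thermodynamics is to understand how the spectrum of a working medium shapes the performance of a heat engine \cite{Review}. The Carnot efficiency, $\eta_C=1-T_l/T_h$, depends only on the bath temperatures. The \textit{efficiency at maximum power} (EMP) also depends on the medium. Its usual benchmark is the Curzon-Ahlborn (CA) efficiency, $\eta_{\rm CA}=1-\sqrt{T_l/T_h}$ \cite{CA}, which is also the value for an ideal gas Otto cycle \cite{Leff}. General results are available in linear response \cite{Broeck}, for low-dissipation Carnot cycles, where the EMP lies between $\eta_C/2$ and $\eta_C/(2-\eta_C)$ \cite{Esposito}, and to second order in $\eta_C$ for Carnot cycles beyond that regime \cite{Izumida}.

For the endoreversible Otto cycle, progress has mostly been made one medium at a time. With one control parameter optimized, the EMP exceeds $\eta_{\rm CA}$ for a cold quantum oscillator \cite{Deffner} and for a photon gas \cite{Smith}. Power-law heat capacities \cite{Gonzalez} and general spectra at high temperature \cite{Uzdin} have been treated at maximum work. Optimization over both control parameters has been studied for spins and oscillators \cite{Wu,Sacchi}. The closest general result is that of Ref.~\cite{AJM}, which found $\eta_{\rm CA}$ as a lower bound when the spectrum itself is optimized as well. To our knowledge, the range of the EMP for an arbitrary given spectrum has not been determined.

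Multilayer graphene was proposed as an endoreversible Otto engine by Myers, Pe\~na, Cort\'es and Vargas \cite{Myers}, whose work is our starting point. They replaced the sum over Landau levels by an integral and maximized the power over the compression ratio. They obtained $\eta_{\rm CA}$ for the monolayer and, numerically, larger values for the bilayer and trilayer. The excess appeared at low temperature, which is where the integral ceases to approximate the sum. Later work kept the discrete levels and used Fermi-Dirac statistics, but for a quasistatic Stirling cycle \cite{Castorene}.

Here we analyze the Otto engine with the discrete spectrum. Section~\ref{sec:model} specifies the model, and in section~\ref{sec:thermo} we prove three properties of its heat capacity. Section~\ref{sec:cycle} sets up the cycle. In section~\ref{sec:results} we show that the EMP of Ref.~\cite{Myers} has a ceiling which the exact spectrum surpasses for every layer number. We then optimize both fields, first for graphene and then for an arbitrary scale-invariant medium.

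\section{Model}
\label{sec:model}

We consider a monolayer ($N=1$), an AB bilayer ($N=2$), or a rhombohedral stack of $N\geq3$ layers in a perpendicular field $B$. The nonnegative Landau levels of the low-energy chiral model are \cite{Min}
\begin{equation}
E_n=\lambda f_n,\qquad f_n=\sqrt{n(n-1)\cdots(n-N+1)},\qquad \lambda=(2e\hbar v_f^2B)^{N/2}\,t_\perp^{1-N},
\label{eq:spectrum}
\end{equation}
where $n=0,1,2,\dots$, $v_f$ is the Fermi velocity and $t_\perp$ is the interlayer coupling. For each spin and valley there are $N$ zero modes, followed by a gap $\Delta=\lambda\sqrt{N!}$. We set $k_B=1$ and $a\equiv2/N$.

As in Ref.~\cite{Myers}, the working medium is a carrier canonically distributed over these levels, and the orbital degeneracy is left out. The level sum in that reference contains $N-1$ further zero modes per spin and valley. We keep only those of Eq.~\eqref{eq:spectrum}. The bounds in sections~\ref{sec:low} and \ref{sec:one} hold for either choice.

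We call a medium \textit{scale invariant} if its internal energy has the form $U=\lambda\,u(t)$, with $t\equiv T/\lambda$, and its entropy is an increasing function of $t$ alone. This holds whenever all levels are proportional to $\lambda$. It also holds, per Landau orbital, for Fermi-Dirac electrons at fixed filling, the constraint used in Ref.~\cite{Castorene}.

\section{Partition Function and Equilibrium Thermodynamics}
\label{sec:thermo}

Let $b\equiv1/t$ and $v_n\equiv bf_n$. Dropping the spin and valley factor, the partition function and heat capacity are
\begin{equation}
Z=\sum_{n\geq0}e^{-v_n},\qquad c=\frac{du}{dt}=\langle v^2\rangle-\langle v\rangle^2 .
\end{equation}
At low temperature $c\sim(\Delta/T)^2e^{-\Delta/T}/N$. Since $n-N+1\leq f_n^a\leq n$, the sums become integrals as $b\to0$, giving $b^aZ\to\Gamma(1+a)$ and the classical value $c\to a$.

The engine analysis needs only these limits and the following three properties, which we prove in the rest of this section.
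\begin{itemize}
\item[(C1)] For every $N$, if $\Delta\geq3T$ then $d\ln c/d\ln t\geq\Delta/T-2.7$.
\item[(C2)] For $N=1,2$, the set where $c>a$ is a nonempty interval $0<b<b_0$. On it, $\ln(c-a)$ is strictly concave in $b$.
\item[(C3)] For $N\geq3$, $c<a$ at all temperatures.
\end{itemize}

\subsection{Low temperatures}
\label{sec:low}

Write $m_k=\langle v^k\rangle$. Differentiating the variance gives $t\,dc/dt=\kappa_3-2c$, where $\kappa_3=m_3-3m_1m_2+2m_1^3$. The Cauchy-Schwarz inequality, $m_3\geq m_2^2/m_1$, yields
\begin{equation}
\kappa_3\geq c\left(\frac{m_2}{m_1}-2m_1\right).
\end{equation}
Every nonzero $v_n$ is at least $\Delta/T$, so $m_2/m_1\geq\Delta/T$. The $j$th excited level has energy $\Delta\binom{N+j-1}{N}^{1/2}\geq\Delta\sqrt j$. As $Z\geq1$ and $ve^{-v}$ decreases for $v\geq1$, we have for $\Delta\geq3T$
\begin{equation}
m_1\leq\sum_{j\geq1}3\sqrt j\,e^{-3\sqrt j}\leq3e^{-3}+\frac29\int_3^\infty v^2e^{-v}dv=\frac{61}{9}e^{-3}<0.35 .
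\end{equation}
Together these give (C1).

Property (C1) also holds for Fermi-Dirac electrons at charge neutrality. There each nonzero level contributes $v^2/[4\cosh^2(v/2)]$ to $c$. The logarithmic derivative of this term with respect to $t$ is $v-2-2v/(e^v+1)$, which exceeds $v-2.3$ for $v\geq3$.

\subsection{Comparison with the classical heat capacity}

We use three tools for (C2) and (C3). First, define $G=b^aZ$ and $R=GG''-G'^2$, with derivatives taken in $b$. Then
\begin{equation}
c-a=\frac{b^2R}{G^2},\qquad R'=GG'''-G'G'',\qquad R''=GG''''-G''^2 .
\label{eq:R}
\end{equation}
Wherever $R>0$ we have $(\ln G)''>0$, and hence
\begin{equation}
[\ln(c-a)]''<(\ln R)''-\frac{2}{b^2}.
\label{eq:logc}
\end{equation}

Second, $c\leq\langle(v-m)^2\rangle$ for any constant $m$. Thus $c<a$ whenever
\begin{equation}
\sum_nh(v_n)<0,\qquad h(v)\equiv[(v-m)^2-a]e^{-v}.
\label{eq:test}
\end{equation}
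For $0\leq m\leq\sqrt a$, the positive part $h_+$ of $h$ is supported on $v\geq m+\sqrt a$. It has a single peak, of height $2(1+\sqrt{1+a})e^{-m-1-\sqrt{1+a}}$. The sum of a nonnegative single-peaked function over points at least $d$ apart is at most its maximum plus $1/d$ times its integral. This is because a superlevel interval of length $L$ contains at most $1+L/d$ of the points.

Third, we pass from the partition function to finite level sums, in the spirit of the Riesz means of spectral theory \cite{Harrell}. The identity $\sum_{n\leq M}f_n^2=(M+1)f_M^2/(N+1)$ gives, for $f_M<E<f_{M+1}$,
\begin{equation}
\rho(E)\equiv\frac1N\sum_{f_n<E}\left[1-(N+1)\frac{f_n^2}{E^2}\right]=\frac{M+1}{N}\left(1-\frac{f_M^2}{E^2}\right).
\label{eq:rho}
\end{equation}
So $\rho=1$ below $f_N$, and $\rho$ rises from $0$ to $1$ between each later pair of levels. Integrating the defining sum term by term against $b(1+bE)e^{-bE}$ produces $\sum_n(a-v_n)e^{-v_n}=b^{1-a}G'$. Therefore
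\begin{equation}
G'=b^a\int_0^\infty\rho(E)(1+bE)e^{-bE}dE>0 .
\label{eq:Gprime}
\end{equation}

\subsection{Monolayer graphene}

Here $a=2$ and $v_n=b\sqrt n$. For $b\geq2$ we take $m=2-\sqrt2$ in Eq.~\eqref{eq:test}. The zero mode contributes $4-4\sqrt2<-1.65$. Viewed as a function of $n$, the positive part has maximum below $0.2$ and integral
\begin{equation}
\frac{2}{b^2}\int_2^\infty vh(v)\,dv\leq(5+4\sqrt2)e^{-2}<1.45 .
\end{equation}
Hence $R<0$ for $b\geq2$.

For $b\leq2$ we use the standard Mellin expansion \cite{Flajolet}. Summing the residues of $\Gamma(s)\zeta(s/2)b^{-s}$ gives
\begin{equation}
Z=\frac{2}{b^2}+1+\sum_{k\geq0}\zeta(-k/2)\frac{(-b)^k}{k!},\qquad
G''''=\sum_{k\geq2}\zeta(-k/2)\frac{(k+1)(k+2)}{(k-2)!}(-b)^{k-2}.
\end{equation}
By the functional equation of $\zeta$ and Stirling's formula, the contour remainder vanishes and the series converge for all $b$. The coefficients we need are $\zeta(-1)=-1/12$, $\zeta(-3/2)=-0.02548\ldots$, $\zeta(-5/2)=0.00851\ldots$, $\zeta(-3)=1/120$, $\zeta(-7/2)>0$ and $\zeta(-2)=\zeta(-4)=0$.

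For $k\geq9$ we use $|\zeta(1-s)|\leq2\zeta(s)\Gamma(s)(2\pi)^{-s}$ with $s=1+k/2$. At $b=2$ this bounds the $k=9$ term by $0.013$. Successive bounds have ratio at most $2\sqrt{s/2\pi}\,(k+3)/(k^2-1)<0.3$, so the tail is below $0.02$. On $0\leq b\leq2$ we then have
\begin{equation}
G''''<-0.98+0.51b-0.059b^3+0.0195b^4\leq-0.98+0.51b-0.02b^3\leq-0.12 .
\end{equation}
By Eq.~\eqref{eq:R}, $R$ is concave on this range. Since $R(0)=2$ and $R(2)<0$, it is positive exactly on an initial interval, where $(\ln R)''<0$. Equation~\eqref{eq:logc} now gives (C2) for $N=1$.

\subsection{Bilayer graphene}

Here $a=1$, and the nonzero $v_n$ are at least $b$ apart. For $b\geq0.8$ we take $m=1/4$. The two zero modes contribute $-15/8$ to Eq.~\eqref{eq:test}, and the other levels at most $0.34+4e^{-5/4}/b<1.78$. Hence $R<0$ for $b\geq0.8$.

For $b\leq0.8$, direct differentiation gives
\begin{equation}
b^2G'''=\sum_nv_n^2(3-v_n)e^{-v_n},\qquad b\,(b^2G''')'=\sum_ng(v_n^2),\qquad g(v^2)\equiv v^2(6-6v+v^2)e^{-v}.
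\label{eq:bisums}
\end{equation}
The $n=0$ terms vanish. For $j\geq0$ we have $v_{j+1}^2=\tilde v_j^2-b^2/4$ with $\tilde v_j=b(j+1/2)$, so we expand about this evenly spaced spectrum. The derivatives of $g$ with respect to $v^2$ are
\begin{equation}
g'=\tfrac12(12-24v+10v^2-v^3)e^{-v},\qquad g''=\frac{v^3-13v^2+44v-36}{4v}e^{-v}\leq\tfrac14(1+v^2)e^{-v},
\end{equation}
where the inequality follows from $13v^2-43v+36>0$. The last expression decreases with $v$, and $v_{j+1}\geq bj$. The second-order Taylor remainders therefore sum to at most $(b^4/128)(1+3/b)\leq b^3/32$.

The sums over $\tilde v_j$ follow by differentiating
\begin{equation}
Z_0\equiv\sum_{j\geq0}e^{-\tilde v_j}=\frac{1}{2\sinh(b/2)}=\sum_iz_ib^i=\frac1b-\frac{b}{24}+\frac{7b^3}{5760}-\cdots .
\end{equation}
The nonzero coefficients alternate in sign, with $|z_{i+2}/z_i|<1/30$ for odd $i\geq1$. For $b\leq1$ the next two series thus alternate with decreasing terms, and
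\begin{equation}
\sum_jg(\tilde v_j^2)=\sum_ii^2(i^2-1)z_ib^i\leq\frac{7b^3}{80},\qquad
\sum_jg'(\tilde v_j^2)=\frac12\sum_i(i+2)^2(i+3)z_ib^i\geq\frac1b-\frac{3b}{4}.
\end{equation}
Collecting the three contributions,
\begin{equation}
(b^2G''')'\leq-\frac14+\left(\frac7{80}+\frac3{16}+\frac1{32}\right)b^2<-\frac1{20}.
\label{eq:bikey}
\end{equation}

Replacing $v_{j+1}$ by $\tilde v_j$ changes the $j$th term of the first sum in Eq.~\eqref{eq:bisums} by $O(b^2e^{-bj/2})$. That sum therefore equals $b^2(bZ_0)'''+O(b)$, which vanishes as $b\to0$. Integrating Eq.~\eqref{eq:bikey} then gives $G'''<-1/(20b)$, so $G''\to+\infty$ as $b\to0$. Meanwhile $G\to1$, and $0<G'\leq2$ by Eq.~\eqref{eq:Gprime}. Thus $R>0$ for small $b$.

Wherever $R\geq0$ we have $G''>0$, and so $R'<GG'''<0$. It follows that $R$ is positive exactly on an initial interval. There Eq.~\eqref{eq:bikey} gives $R''<GG''''<-2GG'''/b<-2R'/b$, whence
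\begin{equation}
(\ln R)''<-\frac2b\frac{R'}{R}-\left(\frac{R'}{R}\right)^2\leq\frac1{b^2}.
\end{equation}
With Eq.~\eqref{eq:logc}, this proves (C2) for $N=2$.

\subsection{Three or more layers}

Define $I(E)=\int_0^E\rho(y)\,dy$, $J(E)=\int_0^Ey^2\rho(y)\,dy$ and $K=(N+1)J-E^2I$. Differentiating Eq.~\eqref{eq:Gprime} gives
\begin{equation}
G''=b^{a-1}\int_0^\infty\rho(E)(a+abE-b^2E^2)e^{-bE}dE=-\frac{b^{a+2}}{N}\int_0^\infty K(E)e^{-bE}dE,
\end{equation}
where the second form is checked by exchanging the order of integration. If $K\geq0$, then $R\leq-G'^2<0$ and (C3) follows.

Below $f_N$ we have $K=(N-2)E^3/3\geq0$. For $M\geq N$, let a subscript $M$ denote the value at $f_M$, and put $n=M+1$. For $E=f_M+d$ between $f_M$ and $f_{M+1}$, Eq.~\eqref{eq:rho} gives
\begin{equation}
I=I_M+\frac nN\frac{d^2}{E},\qquad J=J_M+\frac nNd^2\left(f_M+\frac d3\right).
\label{eq:IJ}
\end{equation}
Since $I_M\leq f_M$, we have $nf_M-I_M\geq MI_M$, and therefore
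\begin{equation}
K=K_M-2I_Mf_Md+(nf_M-I_M)d^2+\frac{n(N-2)}{3N}d^3\geq K_M-\frac{I_Mf_M^2}{M}.
\end{equation}
It remains to show that
\begin{equation}
(N+1)J_M\geq\left(1+\frac1M\right)I_Mf_M^2 .
\label{eq:ind}
\end{equation}

We use induction on $M$. At $M=N$, Eq.~\eqref{eq:ind} reduces to $N\geq3$. For the step, let $r=f_M/f_{M+1}=\sqrt{1-N/n}$. By Eq.~\eqref{eq:IJ}, the increment of $I$ is $Nf_{M+1}/[n(1+r)^2]$, and the increment of $J$ is $f_{M+1}^2(1+2r)/3$ times that of $I$. Substituting, Eq.~\eqref{eq:ind} passes from $M$ to $M+1$ provided that
\begin{equation}
\frac{I_M}{f_M}\,r(1+r)^2\leq\frac{N(n-1)}{Nn-1}\left[\frac{N+1}{3}(1+2r)-1-\frac1n\right].
\label{eq:step}
\end{equation}

For $N\geq4$ we have $1/n\leq(1-r^2)/4$, so the right side is at least $(3+r^2)(5+40r+3r^2)/48$. This exceeds $r(1+r)^2$ by $(1-r)(15+87r+5r^2-3r^3)/48>0$, and Eq.~\eqref{eq:step} holds.

For $N=3$ the right side equals $r(2+r^2)(8+r)/(8+r^2)$. It therefore suffices that $I_M/f_M\leq(2+r^2)/(1+r)^2$. This threshold decreases with $r$ and is at least $3/4$. The mean of $\rho$ between consecutive nonzero levels is $1/(1+r)\leq2/3$, so $I_M/f_M\leq2/3+f_3/(3f_M)$. For $M=3$ this bound and the threshold both equal $1$. For $M=4,5$ the bound is at most $5/6$, while $r\leq1/\sqrt2$ puts the threshold above $0.85$. For $M\geq6$ we have $f_M>4f_3$, and the bound is below $3/4$. This completes the proof of (C3).

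\section{The endoreversible Otto cycle}
\label{sec:cycle}

We use the cycle of Refs.~\cite{Deffner,Myers}. The field is raised isentropically from $B_1$ to $B_2$, and the medium is heated at $B_2$ for a time $\tau_h$. The field is then lowered isentropically, and the medium is cooled at $B_1$ for a time $\tau_l$. During the two contacts the temperature obeys $\dot T=-\alpha_{h,l}(T-T_{h,l})$. The durations are arbitrary but fixed.

For a scale-invariant medium $t$ is constant on each isentropic stroke. We call its values $t_-$ on compression and $t_+$ on expansion, and refer to $[t_-,t_+]$ as the \textit{window} of the cycle. With $x=T_h/\lambda_2$ and $y=T_l/\lambda_1$, the two contacts give
\begin{equation}
x-t_+=(x-t_-)e^{-\alpha_h\tau_h},\qquad t_--y=(t_+-y)e^{-\alpha_l\tau_l}.
\end{equation}
Solving these equations, we find
\begin{equation}
t_+=x-p(x-y),\qquad t_-=x-q(x-y),\qquad q=\frac{1-e^{-\alpha_l\tau_l}}{1-e^{-\alpha_h\tau_h-\alpha_l\tau_l}},\qquad p=qe^{-\alpha_h\tau_h}.
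\label{eq:window}
\end{equation}
We write $\phi=q-p$ and $\theta=T_l/T_h$. Complete thermalization is the limit $p=0$, $q=1$.

The absorbed heat, the net work output and the power are
\begin{equation}
Q_{\rm in}=\lambda_2[u(t_+)-u(t_-)],\qquad W=(\lambda_2-\lambda_1)[u(t_+)-u(t_-)],\qquad P=\frac{W}{\gamma(\tau_h+\tau_l)},
\label{eq:W}
\end{equation}
where the constant $\gamma$ accounts for the time spent on the isentropic strokes. Maximizing $P$ over the fields is thus the same as maximizing $W$.

\section{Results}
\label{sec:results}

\subsection{Efficiency and power}

Equation~\eqref{eq:W} gives $\eta=1-\lambda_1/\lambda_2=1-(B_1/B_2)^{N/2}$, so the efficiency formula of Ref.~\cite{Myers} carries over to the discrete spectrum. Let
\begin{equation}
z\equiv1-\frac yx=\frac{\eta_C-\eta}{1-\eta}.
\end{equation}
The cycle is an engine for $0<z<\eta_C$, and its work is
\begin{equation}
W=\phi\,T_h\,\eta z\,\bar c,\qquad\bar c=\frac{u(t_+)-u(t_-)}{t_+-t_-}=\frac1\phi\int_p^qc\big(x(1-wz)\big)\,dw .
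\label{eq:factor}
\end{equation}
Here $c$ is regarded as a function of $t$. The factor $\eta z$ has a unique maximum, equal to $\eta_{\rm CA}^2$, at $\eta=\eta_{\rm CA}$. Any departure from the CA efficiency therefore comes from the mean heat capacity $\bar c$. The proportionality of Otto work to heat capacity is familiar near the Carnot point \cite{Campisi}.

\subsection{Efficiency at maximum power: one field}
\label{sec:one}

We first follow Ref.~\cite{Myers} and vary $B_1$ at fixed $B_2$, that is, $z$ at fixed $x$. The work vanishes at both ends of the engine range, so every maximum has $\partial_zW=0$. By Eq.~\eqref{eq:factor}, its efficiency $\eta^*$ satisfies
\begin{equation}
\frac{\theta}{\eta_C-\eta^*}-\frac{1-\eta^*}{\eta^*}=\Sigma,\qquad
\Sigma\equiv-(1-z)\,\partial_z\ln\bar c=\frac{1}{\phi\bar c}\int_p^q\frac{w(1-z)}{1-wz}\,\frac{d\ln c}{d\ln t}\,c\,dw .
\label{eq:stat}
\end{equation}
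The left side increases strictly with $\eta^*$. It equals $0$ at $\eta_{\rm CA}$, equals $1$ at $\eta_C/(2-\eta_C)$, and diverges at $\eta_C$. The weight $w(1-z)/(1-wz)$ lies between $0$ and $1$.

Consider the continuum approximation of Ref.~\cite{Myers}, $Z=N-1+\Gamma(1+a)t^a$. With $\omega=\Gamma(1+a)t^a/Z$, it gives
\begin{equation}
c=a\omega(1+a-a\omega),\qquad\frac{d\ln c}{d\ln t}=a(1-\omega)\frac{1+a-2a\omega}{1+a-a\omega}.
\end{equation}
For $N\geq2$ this slope lies strictly between $0$ and $1$, and hence so does $\Sigma$. For all fields, temperatures and durations,
\begin{equation}
\eta_{\rm CA}<\eta^*_{\rm continuum}<\frac{\eta_C}{2-\eta_C}.
\label{eq:ceiling}
\end{equation}
This proves the numerical observation of Ref.~\cite{Myers}, and it also puts a ceiling on it. In the same way, a medium with $c\propto t^k$ and $k>0$, such as the photon gas of Ref.~\cite{Smith}, has $\Sigma<k$ and stays a finite distance below $\eta_C$.

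We now turn to the exact spectrum. Let $\Delta_2$ be the gap at $B_2$, assume $\Delta_2\geq3T_h$, and put $\sigma=\Delta_2/T_h-2.7$. By (C1), $d\ln c/d\ln t\geq\sigma>0$ for all $t\leq x$, so $\Sigma>0$. Moreover $d\ln c/dt\geq\sigma/x$. With $c_\pm=c(t_\pm)$, integration across the window gives
\begin{equation}
c_+\geq c_-e^{\sigma\phi z},\qquad u(t_+)-u(t_-)\geq\frac{xc_-}{\sigma}\left(e^{\sigma\phi z}-1\right).
\end{equation}
Stationarity of $\eta\,[u(t_+)-u(t_-)]$ then requires
\begin{equation}
\frac{\theta}{\eta_C}\leq\frac{\theta}{(1-z)(\eta_C-z)}=\frac{x(qc_--pc_+)}{u(t_+)-u(t_-)}\leq\sigma\,\frac{q-pe^{\sigma\phi z}}{e^{\sigma\phi z}-1}.
\end{equation}
Solving for $z$, we arrive at our first main result. \textit{For every $N\geq1$, every $T_l<T_h$ and all stroke durations, $\Delta_2\geq3T_h$ implies}
\begin{equation}
\eta^*>\eta_{\rm CA}\qquad\text{and}\qquad\frac{\eta_C-\eta^*}{1-\eta^*}\leq\frac{1}{\phi\sigma}\ln\frac{\theta+q\sigma\eta_C}{\theta+p\sigma\eta_C}.
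\label{eq:main1}
\end{equation}
In particular $\eta^*\to\eta_C$ as $\Delta_2/T_h\to\infty$. Since only (C1) was used, the same holds for Fermi-Dirac electrons at neutrality, counted per Landau orbital.

The rate of approach can be found exactly. Let $\Lambda=\Delta_2/T_h$. For finite durations, Eq.~\eqref{eq:main1} keeps $\Lambda z$ bounded at the maximum. On any bounded range of $\Lambda z$, the low-temperature form of $c$ gives, uniformly,
\begin{equation}
W=\frac{\eta_C\Delta_2e^{-\Lambda}}{N}\left(e^{-p\Lambda z}-e^{-q\Lambda z}\right)[1+o(1)].
\label{eq:cost}
\end{equation}
The difference of exponentials has a unique maximum at $\Lambda z=\ln(q/p)/\phi=\alpha_h\tau_h/\phi$. Since $\eta_C-\eta=\theta z/(1-z)$,
\begin{equation}
\eta_C-\eta^*\sim\frac{\alpha_h\tau_h}{\phi}\,\frac{T_l}{\Delta_2}.
\end{equation}

As an example, take the bilayer parameters of Ref.~\cite{Myers}, $\lambda_2=20T_l$ and $\alpha_h\tau_h=\alpha_l\tau_l=1$, with $T_h=2T_l$. Equation~\eqref{eq:main1} gives $\eta^*>0.40$. For comparison, $\eta_{\rm CA}\approx0.29$, the continuum result is below $1/3$, and $\eta_C=1/2$. We also see that the equality $\eta^*=\eta_{\rm CA}$ for the monolayer is an effect of the continuum approximation. The gain has a price, however: by Eq.~\eqref{eq:cost}, the power is exponentially small in the gap.

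\subsection{Efficiency at maximum power: both fields}

We next ask whether the CA efficiency is still exceeded when $B_2$ is also chosen to maximize the power. The natural reference is the maximum work of the classical medium with $c=a$,
\begin{equation}
W_{\rm cl}=\frac{2\phi}{N}\left(\sqrt{T_h}-\sqrt{T_l}\right)^2 .
\end{equation}
The window lies inside $[\theta x,x]$. Hence, uniformly in $z$, we have $\bar c\to0$ as $x\to0$ and $\bar c\to a$ as $x\to\infty$.

For $N\geq3$, Eq.~\eqref{eq:factor} and (C3) give $W<W_{\rm cl}$. This value is approached exactly when $x\to\infty$ and $\eta\to\eta_{\rm CA}$.

For $N=1,2$, property (C2) gives $W>W_{\rm cl}$ at $\eta=\eta_{\rm CA}$ and large finite $x$. The maximum is therefore attained at an interior point, where $\bar c>a$. There the condition $\partial_x\bar c=0$ reads
\begin{equation}
t_+(\bar c-c_+)=t_-(\bar c-c_-)\equiv\chi,
\end{equation}
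and it implies
\begin{equation}
-\partial_z\bar c=\frac{x\chi}{t_+-t_-}\left(\frac q{t_-}-\frac p{t_+}\right).
\end{equation}
The bracket is positive, so by Eq.~\eqref{eq:stat} the difference $\eta^*-\eta_{\rm CA}$ has the sign of $\chi$. Suppose $\chi\leq0$. Then $c_\pm\geq\bar c>a$, so the whole window lies in the interval of (C2). Strict concavity gives $c>\min(c_+,c_-)\geq\bar c$ throughout the interior of the window. This is impossible, since $\bar c$ is the mean of $c$.

We obtain our second main result, valid for every $T_l<T_h$ and all stroke durations. \textit{For $N=1,2$, the power has a maximum at nonzero finite fields, and every such maximum satisfies}
\begin{equation}
W>W_{\rm cl}\qquad\text{and}\qquad\eta^*>\eta_{\rm CA}.
\end{equation}
\textit{For $N\geq3$, the supremum of the work is $W_{\rm cl}$, and it is approached only at vanishing field, with $\eta\to\eta_{\rm CA}$.}

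The monolayer and bilayer thus beat their classical limits in power and efficiency at once. The argument fixes the sign of these gains but not their size, which may be small.

\subsection{Arbitrary scale-invariant working mediums}

The last argument shows that a strictly single-peaked heat capacity gives $\eta^*>\eta_{\rm CA}$ at any two-field maximum. We now determine how low $\eta^*$ can be with no assumption on the shape of $c$. We require only that the maximum over both fields is attained.

Set $T_h=1$ and label cycles by their windows. Define
\begin{equation}
\ell=x-y=\frac{t_+-t_-}{\phi},\qquad D=y-\theta x,\qquad\xi=\frac\ell D,\qquad A_-=1-q\eta_C,\qquad A_+=1-p\eta_C .
\end{equation}
Equation~\eqref{eq:window} gives $D=\eta_Ct_--A_-\ell=\eta_Ct_+-A_+\ell$. A window belongs to an engine exactly when $D>0$. Using $\eta_Cx=D+\ell$ and $\eta_Cy=D+\theta\ell$, we find
\begin{equation}
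\eta=\frac{\eta_C}{1+\theta\xi},\qquad W=\frac{u(t_+)-u(t_-)}{F(t_-,t_+)},\qquad F\equiv\frac{1}{\lambda_2-\lambda_1}=\frac{D+(1+\theta)\ell+\theta\ell^2/D}{\eta_C^2}.
\label{eq:F}
\end{equation}
The function $F$ does not depend on the medium. Shrinking a window cannot raise $x=t_++p\ell$ or lower $y=t_--(1-q)\ell$, and it changes at least one of them. It therefore raises $D$ and strictly lowers both $\xi$ and $F=(1/x-\theta/y)^{-1}$. In particular, every part of an engine window is again an engine window.

Now cut a window at $t_m=t_-+w(t_+-t_-)$. The two parts have $D_1=D+A_-(1-w)\ell$ and $D_2=D+A_+w\ell$. Equation~\eqref{eq:F} then gives $\eta_C^2(F_1+F_2-F)=D\xi^2\Psi$, where
\begin{equation}
\Psi(w,\xi)=\frac{1+[A_-(1-w)+A_+w]\xi}{\xi^2}+\theta\left[\frac{w^2}{1+A_-(1-w)\xi}+\frac{(1-w)^2}{1+A_+w\xi}-1\right].
\end{equation}
The function $\min_{0\leq w\leq1}\Psi$ is continuous and strictly decreasing in $\xi$. It is positive at $\xi=\theta^{-1/2}$, which corresponds to $\eta_{\rm CA}$, and negative for large $\xi$. Let $\xi_c$ be its unique zero.

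Suppose the window is optimal, with work $W^*$. Neither part can yield more work, so
\begin{equation}
W^*F=[u(t_m)-u(t_-)]+[u(t_+)-u(t_m)]\leq W^*(F_1+F_2).
\end{equation}
Thus $\Psi\geq0$ for all $w$, which gives our third main result. \textit{For every scale-invariant medium, every maximum of the power over both fields satisfies}
\begin{equation}
\eta^*\geq\eta_{\min}\equiv\frac{\eta_C}{1+\theta\xi_c}.
\label{eq:main3}
\end{equation}
We show in section~\ref{sec:sharp} that this bound is sharp for all temperatures and durations.

To make it explicit, put $X_\pm=1+A_\pm\xi$ and choose $w=X_-/(X_-+X_+)$. This cuts the window at the harmonic mean of its endpoints, and gives
\begin{equation}
\Psi=\frac{X_-X_+}{X_-+X_+}\left[\frac{2}{\xi^2}-\frac{\theta}{2+A_-\xi}-\frac{\theta}{2+A_+\xi}\right].
\label{eq:harm}
\end{equation}
Since $A_\pm\leq1$, the condition $\Psi\geq0$ forces $\theta\xi^2\leq2+\xi$. For all durations, therefore,
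\begin{equation}
\eta_{\min}\geq\frac{2\eta_C}{3+\sqrt{1+8T_l/T_h}}>\frac{\eta_C}{3}.
\label{eq:uniform}
\end{equation}
The first inequality becomes an equality as $\alpha_l\tau_l\to0$ at fixed $\alpha_h\tau_h$. In that limit $A_\pm\to1$, and the Cauchy-Schwarz inequality gives $\min_w\Psi=(1+\xi)[\xi^{-2}-\theta/(2+\xi)]$.

For complete thermalization, $A_-=\theta$ and $A_+=1$, and Eq.~\eqref{eq:harm} is negative for $\xi>2/\sqrt\theta$. Conversely, in this case $1/F=1/t_+-\theta/t_-=\eta/t_+$ and $\theta/F_1+1/F_2=(\eta_C+\theta\eta)/t_+$. The Cauchy-Schwarz inequality gives
\begin{equation}
F_1+F_2\geq\frac{(1+\sqrt\theta)^2\,t_+}{\eta_C+\theta\eta},
\end{equation}
which exceeds $F$ whenever $\xi<2/\sqrt\theta$. Hence $\xi_c=2/\sqrt\theta$, and
\begin{equation}
\eta_{\min}=\frac{\eta_C}{1+2\sqrt{T_l/T_h}}.
\label{eq:closed}
\end{equation}
This differs from $\eta_{\rm CA}=\eta_C/(1+\sqrt{T_l/T_h})$ only by the factor of two.

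\subsection{Sharpness of the lower bound}
\label{sec:sharp}

Choose any efficiency strictly between $\eta_{\min}$ and $\eta_C$, and an engine window $[t_1,t_2]$ with that efficiency. All its subwindows have $\xi<\xi_c$. Extend $F$ continuously by $F(t,t)=t/\eta_C$. Then $F(t_1,t)+F(t,t')-F(t_1,t')$ is positive on the compact set $t_1\leq t\leq t'\leq t_2$. Let $\varepsilon>0$ be smaller than its minimum, and define the nondecreasing function
\begin{equation}
u_0(t)=\begin{cases}0,&t<t_1,\\ F(t_1,t),&t_1\leq t<t_2,\\ F(t_1,t_2)+\varepsilon,&t\geq t_2.\end{cases}
\end{equation}
This describes an idealized medium with latent heats at $t_1$ and $t_2$. Let $\mu=du_0$, with total mass $|\mu|$, and assign to a closed window the work $W_0=\mu([t,t'])/F(t,t')$.

The window $[t_1,t_2]$ has $W_0>1$. Its other subwindows have $W_0=1$ if they start at $t_1$, and $W_0<1$ otherwise, by the choice of $\varepsilon$. A window reaching outside $[t_1,t_2]$ either yields no work or is improved by trimming. So $[t_1,t_2]$ is the unique maximizer.

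It remains to approximate this medium by finite quantum systems. We use highly degenerate two-level units, of the kind used to approach the Carnot efficiency in Refs.~\cite{AJM,AHMG}. First approximate $\mu$ weakly by finitely many point masses $\epsilon_j$ at points $s_j\in[t_1,t_2]$, with the same total mass. For each $j$, take an independent unit with one ground state and $d_j=\lceil e^{L\epsilon_j/s_j}\rceil$ states at energy $\lambda L\epsilon_j$. The composite medium is scale invariant, with
\begin{equation}
\frac{u(t)}{L}=\sum_j\frac{\epsilon_j}{1+e^{L\epsilon_j/t}/d_j}.
\end{equation}
As $L\to\infty$, the $j$th term tends to a step of height $\epsilon_j$ at $s_j$. For $t\leq t_1/2$ that term is at most $2\epsilon_je^{-L\epsilon_j/2t}\leq2t/L$. We can therefore choose a sequence of such mediums for which $du/L\to\mu$ weakly and $u/(Lt)\to0$ uniformly on $t\leq t_1/2$.

Windows slightly larger than $[t_1,t_2]$ show that $\liminf(\sup W/L)\geq W_0(t_1,t_2)>1$. Since $1/F\leq1/t_+$, windows with $t_+\leq t_1/2$ or $t_+\geq2|\mu|$ eventually have $W/L\leq1/2$. The maxima are thus attained in a fixed compact set of windows with $D\geq0$, on which $1/F$ is continuous. If optimal windows converge along a subsequence, weak convergence bounds the upper limit of their masses by the $\mu$-mass of the limiting closed window. That window must then maximize $W_0$, so it is $[t_1,t_2]$.

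The EMPs of these mediums therefore converge to the chosen efficiency. \textit{The two-field EMPs of finite scale-invariant quantum systems are dense in $[\eta_{\min},\eta_C]$.} Since $\eta_{\min}<\eta_{\rm CA}$, the CA efficiency is not a lower bound when the spectrum is given in advance. There is no conflict with the linear response value $\eta_C/2$ \cite{Broeck}. The extremal mediums depend on $T_l/T_h$, and their heat capacity varies strongly across the window however narrow it is.

\section{Conclusions}

We have analyzed the endoreversible graphene Otto engine with its discrete Landau spectrum. At fixed $B_2$, the continuum treatment of Ref.~\cite{Myers} is confined below $\eta_C/(2-\eta_C)$. The exact EMP exceeds the CA efficiency for every layer number once $\Delta_2\geq3k_BT_h$, and it approaches the Carnot efficiency at the cost of exponentially small power. At the maximum of the power over both fields, only the monolayer and bilayer exceed the CA efficiency, and they do so at every temperature ratio. For an arbitrary scale-invariant medium, the sharp lower limit of this EMP is Eq.~\eqref{eq:main3}, with the explicit forms in Eqs.~\eqref{eq:uniform} and \eqref{eq:closed}.

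These results assume the linear relaxation law of section~\ref{sec:cycle} and fixed stroke durations. For $N\geq2$, the graphene spectrum also requires the relevant energies to lie well below $t_\perp$. The general lower bound covers Fermi-Dirac electrons at fixed filling, whereas the classification by layer number is specific to the single-carrier model. A Fermi sea in a sheet of fixed area is not scale invariant, because its orbital degeneracy changes with the field, and it requires a separate analysis.

\end{document}
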